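\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{cite}

\newcommand{\ann}{\mathop{\mathrm{Ann}}\nolimits}
\newcommand{\Ind}{\mathop{\mathrm{Ind}}\nolimits}
\newcommand{\End}{\mathop{\mathrm{End}}\nolimits}
\newcommand{\dom}{\mathop{\boldsymbol d}\nolimits}
\newcommand{\ran}{\mathop{\boldsymbol r}\nolimits}
\newcommand{\skel}[1]{^{(#1)}}
\newcommand{\inv}{^{-1}}
\newcommand{\Z}{\mathbb Z}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}}

\title[Exel's Effros-Hahn conjecture]{Exel's Effros-Hahn conjecture for \'etale groupoid algebras: counterexamples and sharp positive results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Exel conjectured that each primitive ideal of an ample groupoid algebra is the annihilator of a simple module induced from an isotropy group. We show that this is false over every non-zero commutative ring: a minimal action of $\Z\wr\Z$ on the Cantor set is a counterexample. We then determine exactly which base rings and subgroup-closed classes of isotropy groups force the conjecture to hold, among locally nilpotent groups and, over $\mathbb Q$-algebras, among elementary amenable groups. For second countable groupoids over an uncountable field, we prove the conjecture for polycyclic-by-finite isotropy and find the exact dividing line for abelian isotropy. In particular, the conjecture holds for all Kumjian-Pask algebras over a field if and only if that field is uncountable.
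\end{abstract}

\maketitle

\section{Introduction}
Effros and Hahn~\cite{EH} asked whether the primitive ideals of an amenable transformation group $C^*$-algebra can all be obtained by inducing primitive ideals from stabilizers. A positive answer was given by Sauvageot~\cite{Sauvageot} and by Gootman and Rosenberg~\cite{GR}. Through the work of Renault~\cite{Renault} and of Ionescu and Williams~\cite{IW}, it is now known for all amenable, second countable, locally compact Hausdorff groupoids with a Haar system.

The algebraic counterpart of a groupoid $C^*$-algebra is the convolution algebra $R\mathscr G$ of an ample groupoid $\mathscr G$ over a commutative ring $R$, introduced by Steinberg~\cite{St10} and by Clark, Farthing, Sims and Tomforde~\cite{CFST}. Simple modules over isotropy groups induce simple $R\mathscr G$-modules. In 2014 Exel conjectured that these account for all primitive ideals of $R\mathscr G$; see~\cite{St21}.

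Over a field, Dokuchaev and Exel~\cite{DE} (for partial actions) and Demeneghi~\cite{Dem} (in general) expressed every ideal as an intersection of induced ideals. Steinberg~\cite{St21} did the same over any $R$. He also showed that a primitive ideal is the annihilator of one induced module, which his proof does not make simple. He proved the conjecture itself when every non-zero module over each isotropy group ring has a maximal submodule. This covers Artinian $R$ when each isotropy group is finite, or is locally finite abelian with element orders invertible in $R$. His results have been carried over to sheaf coefficients by de Castro, Gon\c calves and Steinberg~\cite{CGS}, and the theorem on one induced module to twisted algebras by Dokuchaev, Exel and Pinedo~\cite{DEP}. Duyen, Gon\c calves and Nam~\cite{DGN} proved the conjecture for ultragraph Leavitt path algebras over a field. Recently Nguyen~\cite{Nguyen} identified the annihilators of induced simple modules for the Kumjian-Pask algebras of strongly aperiodic higher-rank graphs with finitely many vertices. That paper also finds the whole primitive spectrum in some cases, including split pullbacks of such graphs over uncountable fields. To our knowledge the conjecture has remained open.

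In this paper we disprove the conjecture over every non-zero commutative ring (Theorem~\ref{t:wreath}). The counterexample is the groupoid of $\Z\wr\Z$ acting on the Cantor set through the odometer. It is Hausdorff, second countable, minimal and amenable, and its isotropy groups are abelian. So it meets every hypothesis of the $C^*$-algebraic theorem. The offending primitive ideal is not even an intersection of ideals induced from prime ideals.

We then ask how much of the conjecture survives. Write $C^{(\infty)}$ for the direct sum of a countably infinite number of copies of $C$. For locally nilpotent isotropy, and for elementary amenable isotropy when $\mathbb Q\subseteq R$, there are exactly three obstructions (Corollary~\ref{c:all}): a non-maximal prime of $R$, a subgroup $\Z$, and a subgroup $(\Z/p\Z)^{(\infty)}$ with $p$ not invertible in $R$.

More is true for second countable groupoids over an uncountable field such as $\mathbb C$. There the conjecture holds for polycyclic-by-finite isotropy (Theorem~\ref{t:uncountable}). For abelian isotropy the only obstructions are $\Z^{(\infty)}$ and, in characteristic $p$, the group $(\Z/p\Z)^{(\infty)}$ (Corollary~\ref{c:abelian}). It follows that the conjecture is true for all Kumjian-Pask algebras over an uncountable field. Over each countable field it fails for a $2$-graph with one vertex and three edges (Corollary~\ref{c:kp}). We do not obtain a classification for arbitrary isotropy groups; for instance, general locally finite groups in positive characteristic are not covered.

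\section{Preliminaries}
Here we fix notation and recall what we need from~\cite{St10,St14,St21}. Numbered results of~\cite{St21} are quoted from its arXiv version. Throughout, $R$ is a non-zero commutative ring with unit and $k$ is a field.

\subsection{Groupoids and their algebras}
An \emph{ample groupoid} $\mathscr G$ is an \'etale groupoid whose unit space $\mathscr G\skel 0$ is Hausdorff and has a basis of compact open sets. The arrow space need not be Hausdorff. We write $\gamma\colon v\to w$ if $\dom(\gamma)=v$ and $\ran(\gamma)=w$. The orbit of a unit $u$ is $\mathcal O_u$ and its isotropy group is $G_u$. By a \emph{bisection} we always mean a compact open set of arrows on which $\dom$ and $\ran$ are injective.

If a bisection $U$ contains no arrow $v\to w$, then
\begin{equation}\label{eq:shrink}
W'UW=\emptyset
\end{equation}
for all sufficiently small compact open neighborhoods $W$ of $v$ and $W'$ of $w$ in $\mathscr G\skel 0$. Indeed, the image of $U$ under $(\ran,\dom)$ is compact and misses $(w,v)$.

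The algebra $R\mathscr G$ is the span of the characteristic functions $1_U$ of bisections, with the convolution product, so that $1_U1_{U'}=1_{UU'}$. It has local units, and all modules are unitary left modules. If $\mathscr G$ is second countable, then it has countably many bisections and its isotropy groups are countable. In that case $k\mathscr G$ and each $kG_u$ have countable dimension.

\subsection{Induced modules}
Fix a unit $u$ and arrows $\gamma_v\colon u\to v$ for $v\in\mathcal O_u$, with $\gamma_u=u$. These form a basis of the free right $RG_u$-module spanned by $\dom\inv(u)$, on which $R\mathscr G$ acts from the left. The matrix of $f\in R\mathscr G$ has entries
\[f_{wv}=\sum_{\gamma\colon v\to w}f(\gamma)\,\gamma_w\inv\gamma\gamma_v\in RG_u\qquad (v,w\in\mathcal O_u),\]
which we call the \emph{coefficients} of $f$ at $u$. Thus $(fg)_{wv}=\sum_y f_{wy}g_{yv}$, a finite sum. Let $\mathfrak a_u(f)$ be the ideal of $RG_u$ generated by the coefficients of $f$. An ideal $P$ of $RG_u$ \emph{induces} the ideal
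\[\Ind_u(P)=\{f\in R\mathscr G\mid \mathfrak a_u(f)\subseteq P\}.\]
The module induced from an $RG_u$-module $M$ has annihilator $\Ind_u(\ann M)$ \cite[Proposition~1]{St21}, and it is simple when $M$ is~\cite{St10}.

We say that $\mathscr G$ is \emph{EH-regular over $R$} if each primitive ideal of $R\mathscr G$ equals $\Ind_u(P)$ for some unit $u$ and some primitive ideal $P$ of $RG_u$. Exel's conjecture asserts that this is always so.

\subsection{Stalks of simple modules}
By Steinberg's Disintegration Theorem~\cite{St14}, every $R\mathscr G$-module $V$ is the module of compactly supported sections of a $\mathscr G$-sheaf of $R$-modules. Each stalk $E_u$ is an $RG_u$-module, evaluation $V\to E_u$ is onto, and
\begin{equation}\label{eq:stalk}
(fs)(u)=\sum_{v\in\mathcal O_u}f_{uv}\bigl(\gamma_v\inv s(v)\bigr)
\end{equation}
for $f\in R\mathscr G$ and $s\in V$. We call $u$ a \emph{support point} of $V$ if $E_u\neq 0$. Every non-zero module has one. The next proposition restates the argument behind~\cite[Theorems~7 and~8]{St21}.

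\begin{Prop}\label{p:stalk}
Let $V$ be a simple $R\mathscr G$-module with annihilator $I$, let $u$ be a support point and put $E=E_u$. Then $\mathfrak a_u(f)E=0$ for $f\in I$, and $\mathfrak a_u(f)E=E$ for $f\notin I$. Hence $I=\Ind_u(P)$ for every ideal $P\supseteq\ann E$ of $RG_u$ with $PE\neq E$.
\end{Prop}
\begin{proof}
The inclusion $I\subseteq\Ind_u(\ann E)$ is part of~\cite[Theorem~5]{St21}. If $f\notin I$, then the ideal $J=\Ind_u(\mathfrak a_u(f))$ contains $f$, and so $JV=V$. Evaluating at $u$ with \eqref{eq:stalk} gives $E=\mathfrak a_u(f)E$. The last assertion follows from these two.
\end{proof}

\section{Counterexamples}

\subsection{Transformation groupoids}
Let a discrete group $\Gamma$ act on a non-empty, compact, totally disconnected Hausdorff space $X$. Suppose that every point has the same stabilizer $G$, which is then normal. The transformation groupoid $\mathscr G=\Gamma\ltimes X$ has all isotropy groups equal to $G$. Its algebra is the skew group ring $C(X,R)\rtimes\Gamma$, where $C(X,R)$ denotes the locally constant functions. In particular, $RG\subseteq R\Gamma\subseteq R\mathscr G$. We shall detect non-induced ideals by intersecting them with $RG$.

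\begin{Prop}\label{p:transfer}
In this situation the following hold.
\begin{enumerate}
\item $\Ind_u(P)\cap RG=\bigcap_{g\in\Gamma}gPg\inv$ for each $u\in X$ and each ideal $P$ of $RG$.
\item Let $M$ be an $R\Gamma$-module and $0\neq m\in M$. Then there are a simple $R\mathscr G$-module $V$ and $0\neq\xi\in V$ such that each element of $R\Gamma$ annihilating $m$ annihilates $\xi$, and each element of $RG$ annihilating $M$ annihilates $V$.
\end{enumerate}
\end{Prop}
\begin{proof}
The matrix of $a\in RG$ is diagonal with entries $g\inv ag$, where $g$ runs over a transversal of $G$ in $\Gamma$. This gives (1).

For (2), make the locally constant maps $\phi\colon X\to M$ into an $R\mathscr G$-module by
\[(\chi g\cdot\phi)(x)=\chi(x)\,g\,\phi(g\inv x)\qquad(\chi\in C(X,R),\ g\in\Gamma).\]
The constant maps form an $R\Gamma$-submodule isomorphic to $M$, and $RG$ acts pointwise on all maps. The cyclic $R\mathscr G$-module generated by the constant map $m$ has a simple quotient $V$. Let $\xi$ be the image of the generator.
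\end{proof}

We now disprove the conjecture. Taking $C=\Z$ below gives one groupoid that works for all $R$. The example exploits a familiar feature of modular group algebras of wreath products (cf.~\cite{Passman}): a nil ideal of the base group algebra can generate an ideal that is not nil.

\begin{Thm}\label{t:wreath}
Let $C$ be infinite cyclic, or cyclic of prime order $p$ where $p$ is not a unit of $R$. Let $\Gamma=C\wr\Z$ act on the $2$-adic integers $X$ by translation, through the quotient map $\Gamma\to\Z$. Then $\mathscr G=\Gamma\ltimes X$ is Hausdorff, second countable, minimal and amenable, with all isotropy groups isomorphic to $C^{(\infty)}$. The algebra $R\mathscr G$ has a primitive ideal that is not an intersection of ideals induced from prime ideals. In particular, $\mathscr G$ is not EH-regular over $R$.
\end{Thm}
\begin{proof}
Write $\Gamma=G\rtimes\langle t\rangle$, where $G=\bigoplus_{i\in\Z}\langle c_i\rangle$ and $tc_it\inv=c_{i+1}$. The group $\Gamma$ is countable and metabelian, and $\Z$ acts freely and minimally on $X$. This gives the stated properties of $\mathscr G$.

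Let $k$ be a residue field of $R$ at a maximal ideal, chosen of characteristic $p$ if $C$ has order $p$. Let $M$ be the $k$-vector space with basis $\{e_T\mid T\subseteq\Z\}$. Define operators by
\[te_T=e_{T+1},\qquad x_ie_T=\begin{cases}e_{T\cup\{i\}}, & \text{if } i\notin T,\\ 0, & \text{if } i\in T.\end{cases}\]
The $x_i$ commute, $x_i^2=0$ and $tx_it\inv=x_{i+1}$. Also $(1+x_i)^n=1+nx_i$ for $n\in\Z$. So $M$ becomes an $R\Gamma$-module with $c_i$ acting as $1+x_i$. For $m=e_{\{i\in\Z\,\mid\, i\leq 0\}}$ we have
\[(c_0-1)^2M=0\qquad\text{and}\qquad (c_0-1)t\inv m=m.\]
Proposition~\ref{p:transfer}(2) provides a simple module $V$ and $0\neq\xi\in V$ with $(c_0-1)^2V=0$ and $(c_0-1)t\inv\xi=\xi$. The primitive ideal $I=\ann V$ therefore contains $(c_0-1)^2$ but not $c_0-1$.

On the other hand, let $P$ be a prime ideal of the commutative ring $RG$. By Proposition~\ref{p:transfer}(1), $\Ind_u(P)\cap RG$ is an intersection of prime ideals. So if $\Ind_u(P)$ contains $I$, then it contains $c_0-1$. Thus $I$ is not an intersection of such ideals.
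\end{proof}

A second obstruction comes from non-maximal primes. To expose it we adapt Formanek's device~\cite{Formanek} of spending one new group element on each non-zero ring element.

\begin{Thm}\label{t:prime}
Let $G$ be an abelian group, possibly trivial, such that $RG$ has a non-maximal prime ideal. Then there is a Hausdorff, minimal, amenable ample groupoid, with all isotropy groups isomorphic to $G$, that is not EH-regular over $R$. It can be taken second countable if $RG$ is countable.
\end{Thm}
\begin{proof}
Let $\mathfrak p$ be such a prime and put $\Lambda=RG\setminus\mathfrak p$. Let $H$ be the free abelian group with basis $\{h_d\mid d\in\Lambda\}$. It is a dense subgroup of the product $X$ of $\Lambda$ copies of the $2$-adic integers. Let $\Gamma=G\times H$ act on $X$, with $G$ acting trivially and $H$ by translation.

Let $M$ be the field of fractions of $RG/\mathfrak p$, with $h_d$ acting as $d\inv$, and let $m=1$. Proposition~\ref{p:transfer}(2) gives a simple module $V$ and $0\neq\xi\in V$ with $\mathfrak pV=0$ and $dh_d\xi=\xi$ for all $d\in\Lambda$. Hence $\ann V\cap RG=\mathfrak p$. But if $P$ is a primitive ideal of $RG$, then $\Ind_u(P)\cap RG=P$ is maximal. So $\Gamma\ltimes X$ is not EH-regular.
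\end{proof}

\begin{Rmk}\label{r:golod}
Finite generation of the isotropy groups does not rescue the conjecture over any field $k$. Golod~\cite{Golod} constructed an infinite-dimensional graded unital $k$-algebra $D$, generated by elements $x_1,\ldots,x_d$ of degree one, whose augmentation ideal is nil. Let $G$ and $H$ be free groups on $g_1,\ldots,g_d$ and $h_1,\ldots,h_d$. Map $kG$ onto $D$ by $g_i\mapsto 1+x_i$, and call the kernel $K$. Let $\Gamma=G\times H$ act through $H$ on the profinite completion of $H$.

The element $z=\sum_i x_i\otimes h_i$ of $D\otimes kH$ has degree one and is not nilpotent, so $1-z$ has no left inverse. Apply Proposition~\ref{p:transfer}(2) to the quotient of $D\otimes kH$ by the left ideal that $1-z$ generates. We obtain a primitive ideal $I$ such that $I\cap kG$ contains $K$ but not every $g_i-1$. The only primitive ideal of $kG$ containing $K$ is the augmentation ideal. By Proposition~\ref{p:transfer}(1), $I$ is not induced from a primitive ideal.
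\end{Rmk}

\subsection{Higher-rank graphs}
Let $\Lambda$ be a countable, row-finite $n$-graph without sources. Its Kumjian-Pask algebra is the algebra of a second countable ample groupoid $\mathscr G_\Lambda$ whose isotropy groups embed in $\Z^n$; see~\cite{CFST,CP}. The $1$-graph with one vertex and two edges gives the Cuntz groupoid $\mathscr L$. The algebra $R\mathscr L$ is the Leavitt algebra $L_R(1,2)$, with generators $s_0,s_1,s_0^*,s_1^*$ and relations $s_i^*s_j=\delta_{ij}$ and $s_0s_0^*+s_1s_1^*=1$. The product of this graph with a single loop is a $2$-graph with one vertex and three edges. Its groupoid is $\mathscr L\times\Z$, and $k(\mathscr L\times\Z)=L_{k[z,z\inv]}(1,2)$.

\begin{Thm}\label{t:leavitt}
The groupoid $\mathscr L$ is not EH-regular over $\Z$, and $\mathscr L\times\Z$ is not EH-regular over any countable field.
\end{Thm}
\begin{proof}
Let $D$ be a countable integral domain with field of fractions $F$, and list its non-zero elements as $d_0,d_1,\ldots$. We first find a primitive ideal of $L_D(1,2)$ meeting $D$ trivially. Let $\Omega$ be the set of infinite binary words with finitely many ones. Then $L_D(1,2)$ acts on the set of all maps $\phi\colon\Omega\to F$ by
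\[(s_i^*\phi)(\omega)=\phi(i\omega),\qquad (s_i\phi)(j\omega)=\delta_{ij}\phi(\omega).\]
Define $\phi(0^{n_1}1\cdots0^{n_r}1000\cdots)=(d_{n_1}\cdots d_{n_r})\inv$ for $r\geq 0$. Then $d_ns_1^*(s_0^*)^n\phi=\phi$ for all $n$. So no $d_n$ annihilates a simple quotient of the cyclic module generated by $\phi$.

Now take $D=\Z$ or $D=k[z,z\inv]$ with $k$ countable. Let $P$ be a primitive ideal of an isotropy group ring. The isotropy groups are finitely generated abelian. So the quotient by $P$ is a finite field in the first case, and a finite extension of $k$ in the second. Elements of $D$ have scalar matrices, and hence $\Ind_u(P)\cap D\neq 0$ in both cases.
\end{proof}

The last paragraph of this proof also follows from Nguyen's description~\cite{Nguyen} of the induced primitive ideals. What Theorem~\ref{t:leavitt} adds is a primitive ideal outside that list.

\section{Groupoids satisfying the conjecture}

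\subsection{Periodic isotropy}
This subsection makes no countability assumption. We begin by showing that compactness bounds the orders of the group elements occurring in the coefficients of a given function.

\begin{Lemma}\label{l:bounded}
Suppose that all isotropy groups of $\mathscr G$ are periodic, and let $f\in R\mathscr G$. Then there is $m\geq 1$ such that $(g\inv h)^m=1$ whenever $g,h\in G_u$ lie in the support of the same coefficient of $f$.
\end{Lemma}
\begin{proof}
Let $U$ be a bisection. The set $U'=\{\gamma\in U\mid\dom(\gamma)=\ran(\gamma)\}$ is closed in $U$, and hence compact. Since $\mathscr G\skel 0$ is open, the sets $\{\gamma\in U'\mid\gamma^{n!}\in\mathscr G\skel 0\}$ form an increasing open cover of $U'$. So the elements of $U'$ have bounded order. If $f=\sum_ir_i1_{U_i}$, then $g\inv h$ is conjugate in $\mathscr G$ to an isotropy arrow in one of the finitely many bisections $U_i\inv U_j$.
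\end{proof}

A \emph{Chernikov $p$-group} is a $p$-group having a normal subgroup of finite index that is a direct product of finitely many Pr\"ufer groups. The following theorem contains~\cite[Corollary~9]{St21}.

\begin{Thm}\label{t:periodic}
Let $R$ have Krull dimension zero and let $\mathscr G$ be an ample groupoid. For each unit $u$ and each residue field $k$ of $R$, suppose that one of the following holds.
\begin{enumerate}
\item $G_u$ is finite.
\item $k$ has characteristic $0$ and $G_u$ is locally finite.
\item $k$ has characteristic $p>0$ and $G_u=N\times\Pi$, where $N$ is locally finite with no element of order $p$, and $\Pi$ is a Chernikov $p$-group.
\end{enumerate}
Then $\mathscr G$ is EH-regular over $R$.
\end{Thm}
\begin{proof}
Let $V$ be a simple module with annihilator $I$, let $u$ be a support point and put $E=E_u$. The annihilator of $V$ in $R$ is prime, and hence maximal; let $k$ be its residue field. Then $E$ is a module over $S=kG_u$. We replace coefficients by their images in $S$, and we identify ideals of $S$ with their preimages in $RG_u$.

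If $G_u$ is finite, then $E$ has a simple quotient, and Proposition~\ref{p:stalk} applies to the annihilator of that quotient. So assume (2) or (3), putting $N=G_u$ and $\Pi=1$ in case (2). By Maschke's theorem, $T=kN$ is a directed union of semisimple algebras. Consequently, any finite subset of an ideal of $T$ is fixed under left multiplication by an idempotent of that ideal. In particular, all ideals of $T$ are idempotent.

Fix $0\neq e\in E$. By Zorn's lemma there is an ideal $K$ of $T$ maximal subject to $e\notin KE$. It contains $\ann_TE$. We claim that $K$ is primitive. Let $M$ be a simple quotient of the cyclic submodule of $E/KE$ generated by the image of $e$. If an ideal $K'$ properly contains $K$, then $e\in K'E$, and so $e=\varepsilon e$ for some $\varepsilon\in K'$. Thus $K'M\neq 0$. This shows that $K=\ann_TM$.

For $\Delta\leq\Pi$, let $\omega(\Delta)$ be the augmentation ideal of $k\Delta$. If $\Delta$ is finite, then $\omega(\Delta)^{|\Delta|}=0$. Letting $\Pi$ act trivially on $M$, we see that
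\[P=KS+\omega(\Pi)S\]
is a primitive ideal of $S$. We shall prove that $I=\Ind_u(P)$.

Let $x\in\ann_SE$. Write $x=t+y$ with $t\in T$ and $y\in T\omega(\Delta)$, for some finite $\Delta\leq\Pi$. The ideal $T\omega(\Delta)$ of $k[N\times\Delta]$ is nilpotent, so $TtT$ acts nilpotently on $E$. As $TtT$ is idempotent, $tE=0$. Hence $t\in K$ and $x\in P$. Proposition~\ref{p:stalk} now gives $I\subseteq\Ind_u(P)$.

Suppose that this inclusion is strict. Let $\Pi^0$ be a normal subgroup of finite index $q$ in $\Pi$ that is a product of finitely many Pr\"ufer groups. Then $P^q\subseteq KS+\omega(\Pi^0)S$. Since $I$ is prime, there is $f\in\Ind_u(P)^q$ with $f\notin I$. All coefficients of $f$ lie in $P^q$. Take $m$ as in Lemma~\ref{l:bounded} and put $\Delta=\{\pi\in\Pi^0\mid\pi^m=1\}$. This is a finite normal subgroup of $G_u$.

Write a coefficient of $f$ as $x=\sum_{\pi\in\Pi}x_\pi\pi$ with $x_\pi\in T$. As $x\in KS+\omega(\Pi^0)S$, the sum of the $x_\pi$ over each coset of $\Pi^0$ lies in $K$. By the choice of $m$, the $\pi$ in one such coset with $x_\pi\neq 0$ all belong to a single coset of $\Delta$. Hence $x\in KS+\omega(\Delta)S$. The ideal $\omega(\Delta)S$ is nilpotent, so $\mathfrak a_u(f)^n\subseteq KS$ for some $n$. By Proposition~\ref{p:stalk}, $E=\mathfrak a_u(f)^nE\subseteq KE$. This contradicts $e\notin KE$.
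\end{proof}

Combining this with the counterexamples, we obtain our first classification. Classes of groups are understood to be non-empty and closed under isomorphism.

\begin{Cor}\label{c:all}
Let $\mathcal C$ be a class of groups closed under taking subgroups. Assume that all groups in $\mathcal C$ are locally nilpotent, or else that $\mathbb Q\subseteq R$ and all groups in $\mathcal C$ are elementary amenable. Then the following are equivalent.
\begin{enumerate}
\item Every ample groupoid whose isotropy groups lie in $\mathcal C$ is EH-regular over $R$.
\item $R$ has Krull dimension zero, $\Z\notin\mathcal C$, and $(\Z/p\Z)^{(\infty)}\notin\mathcal C$ for each prime $p$ that is not a unit of $R$.
\end{enumerate}
If $R$ is countable, then \textup{(1)} may be restricted to second countable Hausdorff groupoids without affecting the equivalence.
\end{Cor}
\begin{proof}
If $\mathfrak m$ is a maximal ideal of $R$, then $\mathfrak m[z,z\inv]$ is a non-maximal prime of the group ring $R[z,z\inv]$ of $\Z$. So (1) implies (2) by Theorem~\ref{t:prime}, applied to $G=1$ and $G=\Z$, and by Theorem~\ref{t:wreath}. The groupoids used are Hausdorff, and they are second countable when $R$ is countable.

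Assume (2), so that all groups in $\mathcal C$ are periodic. Periodic elementary amenable groups are locally finite~\cite{Chou}. A periodic locally nilpotent group is locally finite and is the direct product of its primary components. Finally, a locally finite $p$-group with no infinite elementary abelian subgroup is Chernikov~\cite[Section~1.G]{KW}. Thus Theorem~\ref{t:periodic} applies.
\end{proof}

For example, all principal ample groupoids are EH-regular over $R$ if and only if $R$ has Krull dimension zero.

\subsection{Second countable groupoids over uncountable fields}
Our goal in this subsection is the following theorem.

\begin{Thm}\label{t:uncountable}
Let $k$ be an uncountable field of characteristic $p\geq 0$ and let $\mathscr G$ be a second countable ample groupoid. Suppose that each isotropy group is either
\begin{enumerate}
\item polycyclic-by-finite, or
\item abelian of finite torsion-free rank and, if $p>0$, with only finitely many elements of order $p$.
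\end{enumerate}
Then $\mathscr G$ is EH-regular over $k$.
\end{Thm}

We first show that a primitive ideal is induced from a prime ideal, and then replace that prime by a generic primitive ideal containing it. Two lemmas of ring theory are required. Results of this kind go back to Dixmier~\cite{Dixmier} and Irving~\cite{Irving} and, for polycyclic groups, to Lorenz~\cite{Lorenz}. We claim no novelty for the lemmas, but we prove them in the form that we use.

Recall that a division algebra of countable dimension over an uncountable field $k$ is algebraic. Indeed, if $z$ were transcendental, then the elements $(z-\lambda)\inv$, with $\lambda\in k$, would be linearly independent.

\begin{Lemma}\label{l:separate}
Let $A$ be an algebra with local units, of countable dimension over an uncountable field $k$, and let $I$ be a primitive ideal. Then there are ideals $J_1,J_2,\ldots$ properly containing $I$ such that every ideal properly containing $I$ contains some $J_n$.
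\end{Lemma}
\begin{proof}
We may assume that $I=0$ and that $A\subseteq\End_k(V)$ with $V$ simple. The division algebra $D=\End_A(V)$ has countable dimension, and so is algebraic. It suffices to find, for each finite-dimensional subspace $F\neq 0$ of $A$, a non-zero ideal contained in $AbA$ for all $0\neq b\in F$. We use induction on $\dim F$.

Consider the maps $\theta\colon A\to A$ of the form $x\mapsto\sum_ia_ixa_i'$. Suppose that some $\theta|_F$ is neither zero nor injective. Then the inductive hypothesis applies to its kernel and to its image. The product of the two resulting ideals is non-zero and has the required property.

Otherwise, fix $0\neq a\in F$ and put $J=AaA$. For $b\in F$, the rule $\theta(a)\mapsto\theta(b)$ is then a well-defined bimodule map $\phi_b\colon J\to A$. Define $z_b$ on $V=JV$ by
\[z_b\Bigl(\sum_ix_i\xi_i\Bigr)=\sum_i\phi_b(x_i)\xi_i\qquad(x_i\in J,\ \xi_i\in V).\]
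This is well defined, because $y\sum_i\phi_b(x_i)\xi_i=\phi_b(y)\sum_ix_i\xi_i$ for all $y\in J$, and no non-zero vector is annihilated by $J$. The map $z_b$ lies in the center of $D$, depends linearly on $b$ and satisfies $z_bJ=AbA$. So the $z_b$ generate a field of some finite degree $n$ over $k$. If $b\neq 0$, then $z_b\inv$ is a polynomial in $z_b$ of degree less than $n$, whence $z_b\inv J^n\subseteq A$. Therefore $0\neq J^{n+1}=(z_b\inv J^n)(z_bJ)\subseteq AbA$.
\end{proof}

\begin{Lemma}\label{l:baire}
Let $k$ be an uncountable field and let $G$ be countable abelian or polycyclic-by-finite. Let $P$ be a prime ideal of $kG$ and let $\Sigma\subseteq kG\setminus P$ be countable. Then some primitive ideal of $kG$ contains $P$ and is disjoint from $\Sigma$.
\end{Lemma}
\begin{proof}
Put $S=kG/P$ and view $\Sigma$ inside $S\setminus\{0\}$. If $G$ is abelian, then take a maximal ideal of $S[\Sigma\inv]$. Its residue field has countable dimension, and so is algebraic over $k$. The image of $S$ in it is therefore a field, in which no element of $\Sigma$ vanishes.

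Now let $G$ be polycyclic-by-finite, so that $kG$ is Noetherian on both sides. We use induction on the length of a subnormal series with finite or infinite cyclic factors, the trivial group being clear. So let $N\lhd G$ satisfy the lemma, with $G/N$ finite or infinite cyclic.

Call an $S$-module \emph{good} if no element of $\Sigma$ annihilates it. We want a good simple module. Since $S$ is prime, we may enlarge $\Sigma$ so that it contains $1$ and meets $xSy$ for all $x,y\in\Sigma$. Then any finite filtration of a good module has a good factor.

Let $T$ be the image of $kN$ in $S$. The prime radical of $T$ is nilpotent and $G$-invariant, so it generates a nilpotent ideal of $S$. Hence $T$ is semiprime. The elements of $S$ annihilated on the right by some regular element of $T$ form an ideal, by the Ore condition and $G$-invariance. This ideal is finitely generated on the left, so a single regular element annihilates it. It is therefore zero, that is, $S$ is a torsion-free right $T$-module.

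Write $S$ as the union of an increasing chain $S_1\subseteq S_2\subseteq\cdots$, where each $S_j$ is a finite sum of bimodules $gT=Tg$ with $g\in G$. A finitely generated torsion-free module over a semiprime Noetherian ring embeds in a free module~\cite[Chapter~7]{GW}. So for each $j$ and each $x\in\Sigma\cap S_j$ there is a right $T$-module map $\phi_{x,j}\colon S_j\to T$ with $\phi_{x,j}(x)\neq 0$. Apply the inductive hypothesis to each of the finitely many minimal primes of $T$. We obtain simple modules $M_i=T/L_i$, for $1\leq i\leq r$, such that no $\phi_{x,j}(x)$ annihilates all of them.

We claim that $\bigoplus_iS\otimes_TM_i=\bigoplus_iS/SL_i$ is good. Suppose that $x\in\Sigma$ annihilates it. Then $TxT\subseteq SL_i$ for all $i$. As $TxT$ is a finitely generated left $T$-module, there is $j$ with $TxT\subseteq S_jL_i$ for all $i$. Applying $\phi_{x,j}$ gives $\phi_{x,j}(x)T\subseteq L_i$ for all $i$, contrary to the choice of the $M_i$. Hence $Y=S\otimes_TM$ is good for some $M=M_i$.

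If $Y$ has finite length, then it has a good composition factor and we are done. So assume that it does not. Then $G/N=\langle tN\rangle$ is infinite, and $Y$ is a quotient of
\[\widetilde Y=kG\otimes_{kN}M=\bigoplus_{n\in\Z}t^n\otimes M.\]
Every proper quotient of $\widetilde Y$ has finite length. Indeed, a non-zero submodule contains an element whose lowest and highest non-zero components have degrees $0$ and $d$, for some $d\geq 0$. As $M$ is simple, the summands of degrees $0,\ldots,d$ then span the quotient. It follows that $Y=\widetilde Y$.

Since $Y$ is not simple, the $kN$-modules $t^n\otimes M$ are not pairwise non-isomorphic. So $M\cong t^n\otimes M$ for some $n>0$, and this isomorphism extends to an injective endomorphism $\theta$ of $Y$ of degree $n$. For $0\neq\lambda\in k$, the submodule $(\theta-\lambda)Y$ contains no non-zero homogeneous element, and so is proper.

For $x\in\Sigma$, the module $Y/SxY$ has finite length, and $\theta$ acts on it. Only finitely many $\lambda$ are eigenvalues of $\theta$ there, and for all other $\lambda$ we have $SxY+(\theta-\lambda)Y=Y$. As $k$ is uncountable, some $\lambda\neq 0$ satisfies this for every $x\in\Sigma$. Any simple quotient of the cyclic module $Y/(\theta-\lambda)Y$ is then good.
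\end{proof}

To treat abelian isotropy we use the centralizer of the functions on the unit space. Let $I$ be a primitive ideal of $k\mathscr G$ and put
\[B=\{f\in k\mathscr G\mid 1_Wf-f1_W\in I\text{ for all compact open }W\subseteq\mathscr G\skel 0\}.\]
This is a subalgebra containing $I$. For a unit $u$, let $f|_u=\sum_{\gamma\in G_u}f(\gamma)\gamma$ and, following~\cite{DE}, put
\[Q_u=\{f|_u\mid f\in I\}.\]
If $U$ and $U'$ are bisections containing $\alpha\colon u\to w$ and $\beta\colon u\to v$, then $(1_{U\inv}f1_{U'})|_u=\sum_{\gamma\colon v\to w}f(\gamma)\alpha\inv\gamma\beta$. Hence $Q_u$ is an ideal of $kG_u$ containing all coefficients of all elements of $I$. In particular, $I\subseteq\Ind_u(P)$ if and only if $Q_u\subseteq P$.

Next observe that
\begin{equation}\label{eq:commutator}
(1_Wf-f1_W)_{wv}=(1_W(w)-1_W(v))f_{wv}.
\end{equation}
So the matrix of any $f\in B$ at any unit $u$ is diagonal modulo $Q_u$. Therefore $f\mapsto f|_u+Q_u$ is a homomorphism $B\to kG_u/Q_u$, and it vanishes on $I$.

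The first step of the next proof is a minimal length argument. It is in the spirit of the uniqueness theorems for groupoid algebras, such as~\cite{CEP}.

\begin{Prop}\label{p:reduced}
Let $k$ be uncountable and let $\mathscr G$ be second countable. Let $I$ be the annihilator of a simple $k\mathscr G$-module having a support point $u_0$ with abelian isotropy group. Then $B/I$ is commutative. If $B/I$ is reduced, then $I=\Ind_u(P)$ for some unit $u$ and some prime ideal $P$ of $kG_u$.
\end{Prop}
\begin{proof}
In this proof coefficients are taken at $u_0$, and $Q=Q_{u_0}$. Proposition~\ref{p:stalk} gives $QE_{u_0}=0$ and $I=\Ind_{u_0}(Q)$. By \eqref{eq:commutator}, $B$ consists exactly of the elements whose matrix is diagonal modulo $Q$. So $B/I$ embeds in a product of copies of $kG_{u_0}/Q$, and is commutative.

We claim that every ideal $J\supsetneq I$ meets $B\setminus I$. Choose $f=\sum_{i=1}^nr_i1_{U_i}$ in $J\setminus I$ with $n$ minimal. If $f_{wv}\notin Q$, then every $U_i$ contains an arrow $v\to w$. For otherwise \eqref{eq:shrink} would give an element $1_{W'}f1_W\in J$ with fewer terms and the same $(w,v)$-coefficient. Put $h=1_{U_1\inv}f\in J$. If $U_1$ contains an arrow $y\to w$, then $h_{yv}$ is a group element times $f_{wv}$. If $y\notin\dom(U_1)$, then $h_{yv}=0$. Since $U_1$ is a bisection, the matrix of $h$ is diagonal and non-zero modulo $Q$. This proves the claim.

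Assume that $B/I$ is reduced, and let $J_1,J_2,\ldots$ be as in Lemma~\ref{l:separate}. We construct elements
\[b_n\in(B\cap J_n)\setminus I\qquad\text{with}\qquad b_{n+1}\in b_n^2B.\]
The claim provides $b_1$. Given $b_n$, we have $b_n^2\notin I$. Choose $h\in(B\cap J_{n+1})\setminus I$. As $I$ is prime, $b_n^21_Uh\notin I$ for some bisection $U$. Put $h'=1_Uh1_{U\inv}\in J_{n+1}$. For compact open $W\subseteq\mathscr G\skel 0$ and $W'=U\inv WU$, we have $1_W1_U=1_U1_{W'}$ and $1_{U\inv}1_W=1_{W'}1_{U\inv}$. Hence $h'\in B$. Moreover,
\[b_n^2h'1_U=b_n^21_Uh1_{U\inv U}\equiv b_n^21_Uh\pmod I.\]
So we may take $b_{n+1}=b_n^2h'$.

For $f\in k\mathscr G$, let $Z(f)=\{u\in\mathscr G\skel 0\mid f|_u\notin Q_u\}$. We show that this set is compact. It lies in a finite union of domains of bisections, so it is enough to show that it is closed. Let $u\notin Z(f)$. Choose $g\in I$ with $(f-g)|_u=0$ and write $f-g=\sum_ir_i1_{U_i}$. Let $W$ be a sufficiently small compact open neighborhood of $u$. By \eqref{eq:shrink}, $WU_iW=\emptyset$ whenever $U_i$ misses $G_u$. Also $U_iW=U_jW$ whenever $U_i$ and $U_j$ contain the same element of $G_u$. Collecting terms gives $1_W(f-g)1_W=0$. Thus $f|_v=g|_v\in Q_v$ for all $v\in W$, as required.

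Each $Z(b_n)$ is non-empty: some coefficient $(b_n)_{vv}$ lies outside $Q$, and then $v\in Z(b_n)$. Since restriction is multiplicative on $B$ modulo $Q_u$, we have $Z(b_{n+1})\subseteq Z(b_n)$. So there is a unit $u$ lying in every $Z(b_n)$. The images $\beta_n$ of the $b_n$ in $kG_u/Q_u$ are non-zero and commute. Every finite product of them divides some $\beta_m$, and so is non-zero.

Let $P\supseteq Q_u$ be an ideal maximal with respect to avoiding these products. Then $P$ is prime. The ideal $\Ind_u(P)$ contains $I$ but no $b_n$, and hence no $J_n$. It therefore equals $I$.
\end{proof}

The last ingredient is the Brian\c con-Skoda theorem, in the form due to Lipman and Sathaye~\cite{LS} (see also~\cite[Section~13.3]{HS}). It says that if $\mathfrak b$ is an ideal of a regular Noetherian ring of dimension $d$, then every element integral over $\mathfrak b^{d+1}$ belongs to $\mathfrak b$.

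\begin{proof}[Proof of Theorem~\ref{t:uncountable}]
Let $I$ be the annihilator of a simple module, let $u_0$ be a support point, and put $G=G_{u_0}$ and $E=E_{u_0}$. We first show that $I$ is induced from a prime ideal.

If $G$ is polycyclic-by-finite, then $kG$ is Noetherian. Choose an ideal $P$ maximal subject to $PE\neq E$. It contains $\ann E$. It is prime, since $P_1P_2E=E$ for any two ideals $P_1,P_2$ properly containing $P$. By Proposition~\ref{p:stalk}, $I=\Ind_{u_0}(P)$.

Now let $G$ be as in (2). Let $d$ be the torsion-free rank of $G$ plus, if $p>0$, the $\mathbb F_p$-dimension of $\{g\in G\mid g^p=1\}$. Put $n=2d+2$. We claim that
\begin{equation}\label{eq:bs}
a_1\cdots a_n\in(a_1^2,\ldots,a_n^2)\qquad\text{for all }a_1,\ldots,a_n\in kG.
\end{equation}
The $a_i$ lie in $kH$ for a finitely generated subgroup $H$. This subgroup is a quotient of $F\times\Z^d$, where $F$ is finite abelian of order invertible in $k$. So it suffices to prove \eqref{eq:bs} in $k[F\times\Z^d]$, which is regular of dimension $d$. Put $\mathfrak b=(a_1^2,\ldots,a_n^2)$. Then $(a_1\cdots a_n)^2\in(\mathfrak b^{d+1})^2$, so $a_1\cdots a_n$ is integral over $\mathfrak b^{d+1}$. The Brian\c con-Skoda theorem gives \eqref{eq:bs}.

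Suppose that $h\in B$ and $h^2\in I$. The off-diagonal coefficients of $h$ at $u_0$ lie in $Q_{u_0}$, and so do the squares of its diagonal coefficients. By \eqref{eq:bs}, $\mathfrak a_{u_0}(h)^n\subseteq Q_{u_0}\subseteq\ann E$. Proposition~\ref{p:stalk} then forces $h\in I$. Thus $B/I$ is reduced, and Proposition~\ref{p:reduced} applies.

In both cases, then, $I=\Ind_u(P)$ for some unit $u$ and prime $P$. Let $J_1,J_2,\ldots$ be as in Lemma~\ref{l:separate}. Each $J_i$ contains an element with a coefficient $x_i\notin P$ at $u$. By Lemma~\ref{l:baire}, there is a primitive ideal $P'\supseteq P$ of $kG_u$ containing no $x_i$. Then $\Ind_u(P')$ contains $I$ but no $J_i$. Hence $\Ind_u(P')=I$.
\end{proof}

\begin{Rmk}
Let $k$ be uncountable and let $\mathscr G$ be second countable with arbitrary abelian isotropy groups. Then a given primitive ideal $I$ is induced from a primitive ideal if and only if $B/I$ is reduced. Sufficiency follows from Proposition~\ref{p:reduced} and the last paragraph of the proof above. Conversely, suppose that $I=\Ind_u(P)$ with $P$ prime, and that $h\in B$ is nilpotent modulo $I$. Then every coefficient of $h$ is nilpotent modulo $Q_u\subseteq P$, and so $h\in I$.
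\end{Rmk}

Remark~\ref{r:golod} shows that ``polycyclic-by-finite'' cannot be weakened to ``finitely generated'' in Theorem~\ref{t:uncountable}. The condition on abelian groups is best possible.

\begin{Cor}\label{c:abelian}
Let $k$ be an uncountable field of characteristic $p\geq 0$, and let $\mathcal C$ be a class of abelian groups closed under taking subgroups. Then the following are equivalent.
\begin{enumerate}
\item Every second countable ample groupoid whose isotropy groups lie in $\mathcal C$ is EH-regular over $k$.
\item $\Z^{(\infty)}\notin\mathcal C$ and, if $p>0$, also $(\Z/p\Z)^{(\infty)}\notin\mathcal C$.
\end{enumerate}
\end{Cor}
\begin{proof}
Theorem~\ref{t:wreath} shows that (1) implies (2). If (2) holds, then each group in $\mathcal C$ satisfies condition (2) of Theorem~\ref{t:uncountable}, and so (1) holds.
\end{proof}

\begin{Cor}\label{c:kp}
Exel's conjecture holds over a field $k$ for the groupoids of all countable, row-finite higher-rank graphs without sources if and only if $k$ is uncountable.
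\end{Cor}
\begin{proof}
These groupoids are second countable and have finitely generated abelian isotropy groups. Apply Theorems~\ref{t:uncountable} and~\ref{t:leavitt}.
\end{proof}

\end{document}
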